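# Multi-parameter Bar Decoding: recovering the interval summands of a noisy persistence module, with guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interval summands, or bars, of a multi-parameter persistence module are its most interpretable features, but an arbitrarily small perturbation can destroy all of them. Existing methods for recovering them either require noiseless input or amplify the noise by a factor linear in the pointwise dimension $r$ of the module.

In this article, we introduce MBD (Multi-parameter Bar Decoding), an algorithm that amplifies the noise by only $O(\log\log r)$. It takes an arbitrary module $M$ with bounded support, in any number of parameters, and a noise level $\varepsilon$. In time polynomial in the size of $M$ on the $\varepsilon$-grid, it outputs one list of intervals that accounts for every bar of every module $\varepsilon$-interleaved with $M$. Each listed interval comes with a certificate that it is a summand of a nearby module. The error on an interval depends only on its listed multiplicity, and is an absolute multiple of $\varepsilon$ for multiplicity one. As consequences, we compute the best interval decomposable approximation of any module within a factor $O(\log\log r)$ up to multiplicities, and we reconstruct separated barcodes, with their multiplicities, from noisy input.

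**Keywords:** Multi-parameter Persistent Homology, Interval Modules, Interleaving Distance, Approximation Algorithms

## 1. Introduction

Persistent homology (PH) describes a function $f\colon S\to\mathbb R^n$ through the homology of its sublevel sets. These groups form an $n$-parameter persistence module. If $f$ is known up to an error $\varepsilon$ in the supremum norm, then the module is known up to an $\varepsilon$-interleaving [15]. A method for extracting features from the module must therefore tolerate such perturbations.

**Single-parameter PH.** For $n=1$, a pointwise finite dimensional module is a direct sum of interval modules, and an $\varepsilon$-interleaving moves each bar by at most $\varepsilon$ [9]. Decomposing the observed module thus recovers the bars of the true one.

**Multi-parameter PH.** For $n\ge2$, this fails in two ways. First, modules built from random data are rarely interval decomposable [3], although they can have many interval summands [2]. Second, every finitely presented module is arbitrarily close to an indecomposable one [6]. The exact decomposition of the observed module may thus show none of the true bars. This leads to the following question.

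> Given a module $M$ and a noise level $\varepsilon$, can one efficiently find the bars of the modules that are $\varepsilon$-interleaved with $M$?

Even on a grid there are exponentially many intervals to consider. Moreover, deciding whether two given interval decomposable modules are $\varepsilon$-interleaved is NP-hard [8].

**Contributions.** We answer this question positively with the MBD algorithm. Its strategy is as follows.

1. Starting from a grid point, we grow a region that carries compatible homology and cohomology classes with a nonzero pairing.
2. At a boundary point of the region, we branch: either the classes extend further, or they vanish soon. The two cases overlap, so noise cannot make us lose a bar.
3. We place the overlap so that the squared ranks of the pairings in the two branches sum to at most the squared rank before branching. This keeps the search tree small.

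Let $r$ bound the pointwise dimension of $M$. Our contributions are four-fold.

1. **MBD runs in polynomial time** in the size of $M$ on the $\varepsilon$-grid, for any number of parameters and over any field (Proposition 9). It outputs intervals $J$ with multiplicities $m$.

2. **Every listed interval is certified** (Theorem 10(i)). There is a module within distance $O(\varepsilon\log\log(m+2))$ of $M$ that has $m$ copies of $J$ as a direct summand.

3. **Every bar of every $\varepsilon$-interleaved module is found** with the same precision, possibly cut at its thin necks (Theorem 10(ii) and Corollary 11). Neither module has to be interval decomposable. A parameter $p>1$ gives the following trade-offs.

   | Choice of $p$ | Noise amplification | Running time | Total listed multiplicity per starting point |
   |---|---|---|---|
   | $2$ | $O(\log\log r)$ | polynomial | at most $r^2$ |
   | $1+\lceil\log_2 r\rceil$ | $O(1)$ | quasi-polynomial | $r^{O(\log r)}$ |
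   | $1+\Theta(\gamma/\log r)$ | $O(\gamma^{-1}\log r\log\log r)$ | polynomial, also in $1/\gamma$ | at most $(1+\gamma)r$ |

4. **MBD gives near-optimal interval approximations.** For every module, it approximates the nearest interval decomposable module within a factor $O(\log\log r)$, up to multiplicities (Theorem 12). If $M$ is $\varepsilon$-interleaved with an interval decomposable module whose distinct bars are separated, it returns an interval decomposable $\tilde N$ with $d_I(M,\tilde N)=O(\varepsilon\log\log r)$ (Theorem 16).

We do not claim that all listed intervals split off simultaneously, and we do not determine exact multiplicities without separation.

**Related work.** Our starting point is the MMA algorithm of Loiseaux, Carrière and Blumberg [16], which assembles intervals from the barcodes of diagonal lines. Its bound on the interleaving distance to the input requires that input to be exactly interval decomposable, and nearby modules can give distant outputs [16, Section 4.1]. It also needs matching functions, whose construction for general modules is left open there when $n>2$. MBD needs neither exact decomposability nor matching functions.

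The closest guarantee under noise is due to Bjerkevik [7]. His *pruning* of $M$ is a $2r\varepsilon$-refinement of every module $\varepsilon$-interleaved with $M$. It handles summands of all types, with their multiplicities, whereas we treat intervals only. However, its linear loss occurs even when the bars are far apart. For the free module with generators $(2j\varepsilon,-jT)$, $1\le j\le r$, Nehme's formula [17, Theorem 3.9] shows that pruning moves the first generator by $(2r-1)\varepsilon$, however large $T$ is. Ali, Needham, Stefanou and Zhou [1] prove Hausdorff stability between two interval decomposable modules whose bars lie in an intersection-closed family. Our Lemma 15 is a variant of their result for arbitrary intervals.

Without noise, interval summands can be computed by several methods [5, 10, 11]. In particular, the idea of growing an interval while its generalized rank [14] stays positive is due to Dey, Kim and Mémoli [11]. Dey and Xin [12] compute optimal rectangle approximations, in the bottleneck distance, of modules that are already interval decomposable.

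Our rule for placing the overlap adapts the separator argument in Indyk's nearest neighbor data structure for the $\ell_\infty$ norm [13]. There, one counts known points. Here the bars are unknown, and we show that ranks of pairings can replace the counts. To our knowledge, no polynomial-time method with noise amplification $o(r)$ was known for the question above.

**Outline.** Section 2 introduces approximate summands and pieces of intervals. Section 3 describes MBD, and Section 4 proves its guarantees for arbitrary modules. Section 5 treats approximation by interval decomposable modules.

## 2. Background

**Notations.** We fix a field $k$ and give $\mathbb R^n$ the product order. For $x\in\mathbb R^n$ and $t\in\mathbb R$, we write $x+t$ for $x+(t,\dots,t)$.

A subset $I$ of $\mathbb R^n$ or $\mathbb Z^n$ is *convex* if $x\le y\le z$ and $x,z\in I$ imply $y\in I$. Its *components* are the classes of the equivalence relation on $I$ generated by comparability. An *interval* is a convex set with exactly one component. Components of convex sets are intervals.

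**Multi-parameter persistence modules.** A module $M$ is a functor from $\mathbb R^n$ to $k$-vector spaces, with transition maps $\varphi_x^y\colon M_x\to M_y$. Its shift is given by $M(t)_x=M_{x+t}$, and $\eta_t\colon M\to M(t)$ denotes the transition morphism. We omit shifts when composing morphisms.

For convex $I$, the module $k^I$ equals $k$ on $I$ and $0$ elsewhere, with identity maps inside $I$. It is the direct sum of the modules of the components of $I$. A direct sum of modules $k^I$ over intervals $I$ is *interval decomposable*, and these intervals are its *bars*.

**Distances between modules.** An *$\varepsilon$-interleaving* is a pair $f\colon X\to M(\varepsilon)$, $g\colon M\to X(\varepsilon)$ with $gf=\eta_{2\varepsilon}$ and $fg=\eta_{2\varepsilon}$. The interleaving distance $d_I$ is the infimum of such $\varepsilon$. The bottleneck distance $d_B$ is defined likewise from partial matchings of bars, where matched bars must be $\varepsilon$-interleaved with each other and unmatched bars with $0$.

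**Approximate summands.** We mostly use one half of an interleaving.

**Definition 1.** A module $X$ is an *$\varepsilon$-summand* of $M$, written $X\sqsubseteq_\varepsilon M$, if there are $f\colon X\to M(\varepsilon)$ and $g\colon M\to X(\varepsilon)$ with $gf=\eta_{2\varepsilon}$.

This relation is preserved by direct sums and by increasing $\varepsilon$. Also, $X\sqsubseteq_\varepsilon Y\sqsubseteq_\delta M$ implies $X\sqsubseteq_{\varepsilon+\delta}M$. In particular, a direct summand of a module $\varepsilon$-interleaved with $M$ is an $\varepsilon$-summand of $M$. The converse holds up to a factor two.

**Lemma 2.** *If $X\sqsubseteq_\varepsilon M$, then $M$ is $2\varepsilon$-interleaved with $X\oplus Y$ for some module $Y$.*

*Proof.* Let $Y=\ker g$. Since $g(\eta_{2\varepsilon}-fg)=0$, we have morphisms
$$\alpha=(f,\ \eta_\varepsilon|_Y)\colon X\oplus Y\to M(\varepsilon),\qquad \beta=(\eta_\varepsilon g,\ \eta_{2\varepsilon}-fg)\colon M\to (X\oplus Y)(2\varepsilon).$$
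From $gf=\eta_{2\varepsilon}$ and $g|_Y=0$, we get $\alpha\beta=\eta_{3\varepsilon}$ and $\beta\alpha=\eta_{3\varepsilon}$. Thus $(\eta_\varepsilon\alpha,\beta)$ is a $2\varepsilon$-interleaving. ∎

**Erosions and pieces of intervals.** An interval with a thin neck is close to the direct sum obtained by cutting the neck. No method can tell the two apart under noise, so recovery must allow such cuts.

**Definition 3.** For convex $I$ and $t\ge0$, the *erosion* of $I$ is the convex set
$$E_t(I)=\{x: x-t\in I \text{ and } x+t\in I\}\subseteq I.$$
A *$t$-piece* of $I$ is an interval $J\subseteq I$ that contains every component of $E_t(I)$ that it meets.

**Lemma 4.** *If $U$ and $I$ are convex and $E_t(I)\subseteq U\subseteq I$, then $k^U$ and $k^I$ are $2t$-interleaved.*

*Proof.* Let $(A,B)$ be $(U,I)$ or $(I,U)$. Define $k^A\to k^B(2t)$ to be the identity wherever source and target are nonzero.

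A naturality square for $y\le z$ is trivial unless $y\in A$ and $z+2t\in B$. In that case $y+t$ and $z+t$ lie in $E_t(I)\subseteq A\cap B$. Convexity gives $z\in A$ and $y+2t\in B$, so all four maps are identities.

Finally, $y,y+4t\in A$ implies $y+2t\in E_t(I)\subseteq B$. Both composites therefore equal $\eta_{4t}$. ∎

In particular, if $E_t(I)$ is connected, any $t$-piece of $I$ that meets it is within distance $2t$ of $I$.

**Lemma 5.**

*(a) Every component of $E_t(I)$ is a $t$-piece of $I$. Every $t$-piece is a $t'$-piece for $t'\ge t$.*

*(b) If $R$ is an $s$-piece of $Q$ and $Q$ is a $t$-piece of $I$, then $R$ is an $(s+t)$-piece of $I$.*

*(c) If $R$ is a $t$-piece of $I$ and $R\subseteq Q\subseteq I$ with $Q$ convex, then $R$ is a $t$-piece of $Q$.*

*Proof.* Items (a) and (c) follow from the definition and the inclusions $E_{t'}(I)\subseteq E_t(I)$ and $E_t(Q)\subseteq E_t(I)$.

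For (b), let $W$ be a component of $E_{s+t}(I)$ that meets $R$. The component $W'$ of $E_t(I)$ containing $W$ meets $Q$, so $W'\subseteq Q$. For $z\in W$ we have $z\pm s\in W'$. Hence $W$ is a connected subset of $E_s(Q)$ that meets $R$, and $W\subseteq R$. ∎

## 3. Computing bars with the MBD algorithm

From now on, $M$ is pointwise finite dimensional and vanishes outside a bounded rectangle $K$. As in [16], one can restrict attention to such a window. Setting a module to zero outside $K$ preserves direct sums, interleavings and interval decomposability.

The input is $\varepsilon>0$ together with the restriction of $M$ to $\varepsilon\mathbb Z^n$, given by matrices between adjacent grid points. Let $G$ be the number of grid points in $K$, and let $r\ge2$ bound the dimensions of $M$ at these points. In this section we rescale so that $\varepsilon=1$.

Fix a rational $p>1$. For $m\ge1$, let $L$ be the least positive integer with $m<2^{p^{L-1}}$, and put
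$$D_p(m)=4L+1 .$$
This function is nondecreasing in $m$. We have $D_p(1)=5$, and $D_2(m)=4\lfloor\log_2\log_2m\rfloor+9$ for $m\ge2$. If $p>\log_2 r$, then $D_p(m)\le 9$ for all $m\le r$.

### 3.1 States and their ranks

**Definition 6.** A *state* $s=(H,a,b)$ consists of a finite interval $H\subseteq\mathbb Z^n$ and two functions $a,b\colon H\to\mathbb N\cup\{\infty\}$, called *deadlines*.

- A *section* of $s$ is a family of vectors $v_y\in M_y$, for $y\in H$, such that $\varphi_y^zv_y=v_z$ for $y\le z$ in $H$, and $\varphi_y^{y+a(y)}v_y=0$ whenever $a(y)<\infty$.
- A *cosection* of $s$ is a family of linear forms $w_y\in M_y^*$, for $y\in H$, such that $w_z\varphi_y^z=w_y$ for $y\le z$ in $H$, and $w_y\varphi_{y-b(y)}^y=0$ whenever $b(y)<\infty$.

Since $H$ is connected, the scalar $\langle w,v\rangle=w_y(v_y)$ does not depend on $y$. The *rank* $\operatorname{rk}s$ is the rank of this bilinear pairing.

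With no finite deadlines, $\operatorname{rk}s$ is the generalized rank of $M$ over $H$ [14]. When $M$ is the homology of a filtration, sections are compatible homology classes and cosections are compatible cohomology classes.

Let $m=\operatorname{rk}s\ge1$. A point $y\in H$ is *open above* if $y+1\notin H$ and $a(y)>D_p(m)$. It is *open below* if $y-1\notin H$ and $b(y)>D_p(m)$. A state of positive rank with no open point is *terminal*.

For $y$ open above and an integer $1\le t\le D_p(m)$, we define two new states.

- $\mathrm{Stop}_t$ is obtained by setting $a(y)=t$.
- $\mathrm{Grow}_t$ is obtained by replacing $H$ with the smallest convex set containing $H\cup\{y+t\}$, and giving the new points infinite deadlines. This set is an interval strictly larger than $H$.

For $y$ open below, we use $b(y)$ and $y-t$ instead.

**Lemma 7.** *One has $\operatorname{rk}\mathrm{Stop}_t+\operatorname{rk}\mathrm{Grow}_t\le\operatorname{rk}s$.*

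*Proof.* Sections and cosections of both new states restrict to sections and cosections of $s$, and restriction preserves the pairing.

Suppose $y$ is open above. For a section $v$ of $\mathrm{Stop}_t$ and a cosection $w$ of $\mathrm{Grow}_t$, we have
$$\langle w,v\rangle=w_{y+t}(\varphi_y^{y+t}v_y)=0.$$
Suppose instead that $y$ is open below. For a cosection $w$ of $\mathrm{Stop}_t$ and a section $v$ of $\mathrm{Grow}_t$, we have
$$\langle w,v\rangle=w_y(\varphi_{y-t}^yv_{y-t})=0.$$

For each new state, choose biorthogonal sections and cosections, as many as its rank. Their combined pairing matrix in $s$ is block triangular with identity diagonal blocks, so it is invertible. ∎

### 3.2 Motivation for the MBD algorithm

By Lemma 7, branching into $\mathrm{Stop}_t$ and $\mathrm{Grow}_t$ would give a search tree with at most $r$ leaves. However, a true bar that ends near $y+t$ may, because of noise, be visible in neither branch.

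We will see that branching into $\mathrm{Stop}_{t+2}$ and $\mathrm{Grow}_t$ loses no bar. But these two states may both have the rank of their parent, so a fixed choice of $t$ could double the work at every boundary point. The next lemma, which follows the idea of [13], finds a good $t$ in a very short range.

**Lemma 8.** *Let $s$ be a state of rank $m\ge1$ with a chosen open point. There is an odd $t\geq 1$ with $t+2\le D_p(m)$ such that*
$$(\operatorname{rk}\mathrm{Stop}_{t+2})^p+(\operatorname{rk}\mathrm{Grow}_t)^p\le m^p. \tag{1}$$

*Proof.* Write $D_p(m)=4L+1$. For $0\le j\le2L$, set
$$\alpha_j=\frac{\operatorname{rk}\mathrm{Stop}_{2j+1}}{m},\qquad \beta_j=\frac{\operatorname{rk}\mathrm{Grow}_{2j+1}}{m}.$$
These are nonnegative multiples of $1/m$, and $\alpha_j+\beta_j\le1$ by Lemma 7. It suffices to find $0\le j<2L$ with
$$\alpha_{j+1}+\beta_j^p\le1\quad\text{or}\quad\alpha_{j+1}^p+\beta_j\le1, \tag{2}$$
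since either inequality gives (1) for $t=2j+1$.

Suppose both inequalities fail for all such $j$. Then $\beta_j>0$ and $\alpha_{j+1}>0$, and
$$\beta_{j+1}\le1-\alpha_{j+1}<\beta_j^p,\qquad \alpha_j\le1-\beta_j<\alpha_{j+1}^p .$$
One of $\alpha_L,\beta_L$ is at most $1/2$. If $\beta_L\le1/2$, iterating the first inequality gives
$$0<\beta_{2L-1}\le2^{-p^{L-1}}<1/m.$$
If $\alpha_L\le1/2$, iterating the second gives $0<\alpha_1<1/m$. Both conclusions are impossible. ∎

### 3.3 The MBD algorithm

> **Algorithm 1: MBD.**
>
> For each grid point $x\in K$, start with an empty list $\mathcal L_x$. Call EXPLORE on the state with $H=\{y\in\mathbb Z^n:x-1\le y\le x+1\}$ and infinite deadlines. Return all the lists.
>
> EXPLORE$(s)$, where $s=(H,a,b)$:
> 1. Compute $m=\operatorname{rk}s$. If $m=0$, return.
> 2. If $s$ is terminal, append $(J,m)$ to $\mathcal L_x$, where $J=H+[0,1)^n$, and return.
> 3. Otherwise, choose a point that is open above or below. Find $j$ satisfying (2), and set $t=2j+1$.
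> 4. Call EXPLORE$(\mathrm{Stop}_{t+2})$ and EXPLORE$(\mathrm{Grow}_t)$.

Each listed $J$ is an interval of $\mathbb R^n$ that contains the cell $x+[0,1)^n$. The initial state has rank $r_x:=\operatorname{rank}\varphi_{x-1}^{x+1}\le r$.

**Proposition 9 (Complexity).** *For every grid point $x\in K$,*
$$\sum_{(J,m)\in\mathcal L_x}m^p\le r_x^p .$$
*MBD terminates after $r^p\cdot\mathrm{poly}(n,G,r,D_p(r))$ field operations.*

*Proof.* Consider the tree of states of positive rank explored from $x$. All their regions lie in $K$. Along a branch there are at most $G$ growing steps. Each stopping step strictly lowers one of at most $2G$ deadlines to a value in $\{1,\dots,D_p(r)\}$. The depth is thus at most $G(2D_p(r)+1)$.

By (1) and induction, the $p$-th powers of the ranks of the leaves sum to at most $r_x^p$. This proves the inequality, and shows that there are at most $r^p$ leaves.

Each node needs $O(D_p(r))$ rank computations. As $H$ is convex, compatibility of sections and cosections only has to be imposed between adjacent grid points. A rank computation therefore consists of solving two linear systems with at most $Gr$ unknowns and $O(nGr)$ equations, and pairing their solution spaces. ∎

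Since $p$ is rational, testing (2) only requires comparing powers of integers. For $p=2$, the algorithm is polynomial in $n$, $G$ and $r$.

## 4. Theoretical robustness of MBD

We now prove our main result. We state it at an arbitrary scale $\varepsilon$.

**Theorem 10 (Decoding).** *The lists computed by MBD have the following properties, for every $x\in\varepsilon\mathbb Z^n\cap K$.*

*(i) **Soundness.** If $(J,m)\in\mathcal L_x$, then*
$$(k^J)^{\oplus m}\sqsubseteq_{(D_p(m)+1)\varepsilon}M.$$

*(ii) **Completeness.** Suppose $\bigoplus_{i\in\mathcal I}k^{I_i}\sqsubseteq_\varepsilon M$. There is a map*
$$\pi\colon\{i\in\mathcal I: x\in E_{2\varepsilon}(I_i)\}\to\mathcal L_x$$
*such that $J$ is a $(D_p(m)+2)\varepsilon$-piece of $I_i$ whenever $\pi(i)=(J,m)$. Each entry $(J,m)$ has at most $m$ preimages, and indices with equal intervals have the same image.*

For $m=1$, the two errors are $6\varepsilon$ and $7\varepsilon$, whatever the size of $M$. For $p=2$ and $m<2^{16}$, they are at most $22\varepsilon$ and $23\varepsilon$. In the proofs, we take $\varepsilon=1$ and write $D=D_p(m)$.

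### 4.1 Soundness of MBD

*Proof of (i).* Let $(H,a,b)$ be the terminal state that produced $(J,m)$. Choose sections $v^1,\dots,v^m$ and cosections $w^1,\dots,w^m$ with $\langle w^j,v^i\rangle=\delta_{ij}$.

We first work over $\mathbb Z^n$, with $X=(k^H)^{\oplus m}$. Define $f\colon X\to M(D)$ and $g\colon M\to X(D)$ by
$$f_y(\lambda)=\sum_i\lambda_i\,\varphi_y^{y+D}v^i_y,\qquad g_{y-D}(u)=\big(w^j_y(\varphi_{y-D}^yu)\big)_{1\le j\le m}$$
for $y\in H$, and by zero for $y\notin H$.

It suffices to check naturality for adjacent grid points $y<y'$. When both lie in $H$, it follows from Definition 6. One nontrivial case remains for each map.

- For $f$, suppose $y\in H$ and $y'\notin H$. Convexity gives $y+1\notin H$. The state is terminal, so $a(y)\le D$. Hence $f_y=0$, and the square commutes.
- For $g$, suppose $y\notin H$ and $y'\in H$. Then $y'-1\notin H$, so $b(y')\le D$. Hence $g_{y'-D}=0$, and the square commutes.

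If $y$ and $y+2D$ lie in $H$, the matrix of $(gf)_y$ has entries $w^j_{y+2D}(v^i_{y+2D})=\delta_{ij}$. Otherwise its source or target is zero. Thus $gf=\eta_{2D}$.

Now precompose with the floor map $\mathbb R^n\to\mathbb Z^n$. This gives $(k^J)^{\oplus m}\sqsubseteq_D\widehat M$, where $\widehat M_z=M_{\lfloor z\rfloor}$. The modules $\widehat M$ and $M$ are $1$-interleaved, which proves (i). ∎

The classes $v^i$ and $w^j$ are computed by the algorithm. They identify the features represented by $J$, and they form a certificate that can be checked by matrix multiplication.

### 4.2 Completeness of MBD

*Proof of (ii).* By assumption, there are morphisms $f_i\colon k^{I_i}\to M(1)$ and $g_j\colon M\to k^{I_j}(1)$ with $g_if_i=\eta_2$, and $g_jf_i=0$ for $i\ne j$. For $y$ in $I_i^\circ:=E_1(I_i)\cap\mathbb Z^n$, set
$$v^i_y=(f_i)_{y-1}(1)\in M_y,\qquad w^i_y=(g_i)_y\in M_y^* .$$
These families are compatible with the transition maps inside $I_i^\circ$. They satisfy $w^j_y(v^i_y)=\delta_{ij}$ on $I_i^\circ\cap I_j^\circ$.

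For $y\in I_i^\circ$ and an integer $t\ge1$, we also have
$$y+t\notin I_i^\circ\ \Rightarrow\ \varphi_y^{y+t+2}v^i_y=0,\qquad y-t\notin I_i^\circ\ \Rightarrow\ w^i_y\varphi_{y-t-2}^y=0. \tag{3}$$
Indeed, by convexity the two hypotheses give $y+t+1\notin I_i$ and $y-t-1\notin I_i$, respectively. The conclusions then follow from the naturality of $f_i$ and $g_i$.

**Following a bar through the tree.** Say that $i$ *fits* a state $(H,a,b)$ if $H\subseteq I_i^\circ$ and the restrictions of $v^i$ and $w^i$ to $H$ are a section and a cosection. By biorthogonality, the rank of a state is at least the number of indices that fit it.

If $x\in E_2(I_i)$, then $i$ fits the initial state at $x$. Suppose that $i$ fits a state which branches, with threshold $t$, at a point $y$ open above.

- If $y+t\in I_i^\circ$, then $i$ fits $\mathrm{Grow}_t$, because $I_i^\circ$ is convex.
- Otherwise, $i$ fits $\mathrm{Stop}_{t+2}$, by (3).

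At a point open below, the same argument applies with $y-t$. Following this rule, $i$ only visits states of positive rank, so it reaches a terminal state. Let $\pi(i)=(J,m)$ be the corresponding entry. The rule depends only on the set $I_i$, and at most $m$ indices reach a given entry.

**Shape of the terminal region.** Write $I=I_i$, and let $(H,a,b)$ be the terminal state. As $H\subseteq E_1(I)$, we have $J\subseteq I$.

Let $y\in H\cap E_{D+1}(I)$. Then $y+D\in I_i^\circ$, so $\varphi_y^{y+D}v^i_y=v^i_{y+D}\ne0$. Since $i$ fits the state, this forces $a(y)>D$. The point $y$ is not open, so $y+1\in H$. Dually, $w^i_y\varphi_{y-D}^y=w^i_{y-D}\neq 0$ gives $y-1\in H$. By convexity, all grid neighbors of $y$ lie in $H$.

Two comparable grid points of $E_{D+1}(I)$ are joined by a monotone grid path inside that set. Hence, if one of them lies in $H$, so does the other.

Finally, let $z,z'\in E_{D+2}(I)$ be comparable, with $z\in J$. Their floors are comparable points of $E_{D+1}(I)$, and $\lfloor z\rfloor\in H$. Therefore $\lfloor z'\rfloor\in H$ and $z'\in J$. So $J$ is a $(D+2)$-piece of $I$. ∎

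### 4.3 Recovering whole bars

Different listed pieces of one bar may overlap. A further erosion resolves this. From now on, unless stated otherwise, we take $p=2$ and set
$$c=(D_2(r)+2)\,\varepsilon=(4\lfloor\log_2\log_2r\rfloor+11)\,\varepsilon .$$
Let $\mathcal Q$ be the list of all pairs $(Q,m)$, where $(J,m)$ belongs to some $\mathcal L_x$ and $Q$ is a component of $E_c(J)$. Each $Q$ is a union of grid cells, and $\mathcal Q$ is computed in polynomial time.

**Corollary 11.** *Every interval $Q$ in $\mathcal Q$ satisfies $k^Q\sqsubseteq_{3c}M$.*

*Conversely, if $k^I\sqsubseteq_\varepsilon M$, there is a convex set $U$ with $E_{2c}(I)\subseteq U\subseteq I$ whose components all occur in $\mathcal Q$. In particular, $k^I$ is $4c$-interleaved with a direct sum of intervals from $\mathcal Q$.*

*Proof.* The module $k^Q$ is a summand of $k^{E_c(J)}$. So $k^Q\sqsubseteq_{2c}k^J\sqsubseteq_cM$, by Lemma 4 and Theorem 10(i).

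For the converse, let $W$ be a component of $E_c(I)$, and pick $z\in W$. The grid point $x=\varepsilon\lfloor z/\varepsilon\rfloor$ lies in $E_{2\varepsilon}(I)$. In particular $M_x\neq0$, so $x\in K$. Theorem 10(ii) gives a listed $c$-piece $J_W$ of $I$ that contains $z$, and hence contains $W$. Put
$$U=\bigcup_W\big(W\cap E_c(J_W)\big).$$
Since $E_c(J_W)\subseteq E_c(I)$, each term is a union of components of $E_c(J_W)$. Points in different terms are incomparable. Thus $U$ is convex, and its components occur in $\mathcal Q$.

If $y\in E_{2c}(I)$, then $y-c$, $y$ and $y+c$ lie in one component $W\subseteq J_W$, so $y\in U$. The last claim follows from Lemma 4. ∎

Thus, if $M$ comes from a function observed with error at most $\varepsilon$, then $\mathcal Q$ accounts for every bar of the true module, whatever its other summands are.

## 5. The case of interval decomposable approximations

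We now compare the output of MBD with the best possible interval decomposable approximation. Let
$$\Delta(M)=\inf\{d_I(M,N): N\text{ interval decomposable}\}.$$

### 5.1 Approximation up to multiplicities

Write $X^\infty$ for the direct sum of countably many copies of $X$. Passing from $X$ to $X^\infty$ remembers which summands occur and forgets how often.

**Theorem 12 (Approximation).** *Let $\delta>0$, and let $r\ge2$ bound the pointwise dimension of $M$. In time polynomial in the size of $M$ on the $\delta$-grid, one can compute a finite direct sum $\tilde N$ of interval modules with*
$$d_I(M^\infty,\tilde N^\infty)\le36\,(D_2(r)+2)\max\{\delta,\,2\Delta(M)\}.$$

*Proof.* For $\varepsilon=\delta,2\delta,4\delta,\dots$, compute $\mathcal Q$ and let $\tilde N$ be the direct sum of its intervals. Stop as soon as
$$M\sqsubseteq_{5c}\tilde N^\infty\quad\text{after restriction to }\varepsilon\mathbb Z^n. \tag{4}$$
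Condition (4) says that, on the grid, $\eta_{10c}$ lies in the linear span of the composites $M\to k^Q(5c)\to M(10c)$. This can be tested in polynomial time, by computing bases of the spaces of morphisms involved.

Suppose $\varepsilon>\Delta(M)$. Then $M$ is $\varepsilon$-interleaved with some $N=\bigoplus_ik^{I_i}$. By Corollary 11, $N$ is $4c$-interleaved with a direct sum of intervals from $\mathcal Q$. This sum is finite, since by Theorem 10(ii) only finitely many $E_c(I_i)$ are nonempty. Hence (4) holds, and the search stops at some $\varepsilon\le\max\{\delta,2\Delta(M)\}$.

For this $\varepsilon$, let $A=M^\infty$ and $B=\tilde N^\infty$. Extending (4) from the grid, as in Section 4.1, gives $A\sqsubseteq_{6c}B$. Corollary 11 gives $B\sqsubseteq_{3c}A$.

We conclude with the classical absorption argument of Eilenberg and Pełczyński. By Lemma 2, $d_I(A,B\oplus Y)\le6c$ for some $Y$. Since $B\oplus B\cong B$, it follows that $d_I(A,A\oplus B)\le12c$. Symmetrically, $d_I(B,A\oplus B)\le24c$. Thus $d_I(A,B)\le36c$. ∎

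At a polylogarithmic scale, multiplicities are overestimated by only a small fraction.

**Proposition 13.** *Let $r\ge4$ and $0<\gamma\le1$. There is a choice of $p$ with $D_p(r)=O(\gamma^{-1}\log r\log\log r)$ such that the following holds. For every interval decomposable $N$ that is $\varepsilon$-interleaved with $M$, and every grid point $x\in K$,*
$$\#\{\text{bars } I \text{ of } N: x\in E_{2\varepsilon}(I)\}\ \le\sum_{(J,m)\in\mathcal L_x}m\ \le\ (1+\gamma)\,\#\{\text{bars } I \text{ of } N: x\in I\}.$$
*The first inequality is realized by the matching of Theorem 10(ii).*

*Proof.* Take $p=1+1/\lceil\ln r/\ln(1+\gamma)\rceil$. This gives the stated bound on $D_p(r)$, and $r^{p-1}\le1+\gamma$. The map $\varphi_{x-\varepsilon}^{x+\varepsilon}$ factors through $N_x$, so $r_x\le\dim N_x$. Proposition 9 then gives $\sum m\le r_x^p\le(1+\gamma)\dim N_x$. ∎

### 5.2 Reconstruction with multiplicities

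**Definition 14.** An interval decomposable module is *$t$-separated* if no interval $R$ with $E_t(R)\ne\varnothing$ is a $t$-piece of two bars that differ as sets.

Separated bars may overlap, cross, have necks, and be repeated. By Lemma 4, the condition holds if the nonempty $t$-erosions of the bars are connected and distinct bars are at interleaving distance greater than $4t$.

We first relate listed intervals to true bars.

**Lemma 15.** *If $(k^J)^{\oplus m}\sqsubseteq_u\bigoplus_ik^{I_i}$, then each component $Q$ of $E_u(J)$ is a $2u$-piece of $I_i$ for at least $m$ indices $i$.*

*Proof.* Let $f_i$ and $g_i$ be the components of the morphisms in Definition 1. For $z\in Q$, the $m\times m$ matrix $P_i=(g_i)_z(f_i)_{z-u}$ has rank at most one. By naturality and connectedness, it does not depend on $z$. As $\sum_iP_i$ is the identity, at least $m$ of these matrices are nonzero.

Fix $i$ with $P_i\neq 0$. Then $Q\subseteq I_i$. Let $z\in Q\cap E_{2u}(I_i)$, and let $z'\in E_{2u}(I_i)$ be comparable with $z$.

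- If $z'\ge z$, the transition map of $k^{I_i}$ from $z$ to $z'+2u$ is the identity. Since $(f_i)_{z-u}\ne0$, naturality forces $z'+u\in J$.
- If $z'\le z$, the transition map from $z'-2u$ to $z$ is the identity. Since $(g_i)_z\ne0$, naturality forces $z'-u\in J$.

In both cases, convexity gives $z'\in E_u(J)$. Hence $z'\in Q$. ∎

The next procedure removes duplicates from $\mathcal Q$. It only compares unions of grid cells, so it runs in polynomial time.

> **Algorithm 2: ASSEMBLE.**
> 1. Set $e=2c$. Order $\mathcal Q$ as $(Q_1,m_1),(Q_2,m_2),\dots$ with $m_1\ge m_2\ge\cdots$.
> 2. Call $(j,R)$ a *candidate* if $R$ is a component of $E_e(Q_j)$ and $E_{3e}(R)\ne\varnothing$.
> 3. Keep a candidate $(j,R)$ unless $R$ is a $2e$-piece of some $Q_h$ with $h<j$.
> 4. Return the direct sum $\tilde N$ of the modules $(k^R)^{\oplus m_j}$ over the kept candidates.

**Theorem 16 (Reconstruction).** *Suppose $M$ is $\varepsilon$-interleaved with a $6c$-separated module $N=\bigoplus_ik^{I_i}$. Then the output of Algorithm 2 satisfies $\tilde N\cong\bigoplus_ik^{U_i}$, for convex sets with $E_{10c}(I_i)\subseteq U_i\subseteq I_i$. Consequently,*
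$$d_I(M,\tilde N)\le 21c=O(\varepsilon\log\log r).$$
*If moreover each $E_{4c}(I_i)$ is connected or empty, then $d_B(N,\tilde N)\le20c$.*

*Proof.* Write $\mu(I)$ for the multiplicity of an interval $I$ in $N$. We use two facts.

(a) Each $Q_j$ is an $e$-piece of at least $m_j$ bars, counted with multiplicity. Indeed, each listed $(J,m)$ satisfies $(k^J)^{\oplus m}\sqsubseteq_cN$, so Lemma 15 applies.

(b) If $W$ is a component of $E_e(I)$ for a bar $I$, then some $Q_j$ with $m_j\ge\mu(I)$ is an $e$-piece of $I$ containing $W$. To see this, pick $z\in W$ and apply Theorem 10(ii) at $\varepsilon\lfloor z/\varepsilon\rfloor$. It gives an entry $(J,m)$ with $m\ge\mu(I)$, where $J$ is a $c$-piece of $I$ containing $z$. Then $z\pm c\in J$. By Lemma 5(b), the component of $E_c(J)$ containing $z$ is an $e$-piece of $I$, so it contains $W$.

**Assigning candidates to bars.** Let $(j,R)$ be a candidate. By Lemma 5, $R$ is a $2e$-piece of every bar of which $Q_j$ is an $e$-piece. By (a) and separation, there is exactly one interval $I$ in the barcode of which $R$ is a $3e$-piece. It follows that $Q_j$ is an $e$-piece of $I$, and that $m_j\le\mu(I)$.

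The connected set $R$ lies in one component $W$ of $E_e(I)$, and $W\subseteq Q_j$. We say that the candidate *belongs to* $(I,W)$.

**Determining the kept candidates.** Fix $(I,W)$. Let $j_0$ be the least index such that $Q_{j_0}$ is an $e$-piece of $I$ containing $W$. By (b) and the chosen order, $j_0$ exists and $m_{j_0}\ge\mu(I)$. Every candidate $(j,R)$ belonging to $(I,W)$ has $j\ge j_0$.

- Suppose $j>j_0$. The set $R$ is a $2e$-piece of $I$, and $R\subseteq Q_{j_0}\subseteq I$. By Lemma 5(c), the candidate is discarded.
- Suppose $j=j_0$, and that $R$ is a $2e$-piece of some $Q_h$. By (a), $Q_h$ is an $e$-piece of a bar $I'$. Then $R$ is a $3e$-piece of $I'$, so $I'=I$. As $Q_h$ meets $W$, it contains $W$, and $h\ge j_0$. The candidate is therefore kept.

So the kept candidates belonging to $(I,W)$ are exactly those with index $j_0$, and their multiplicity is exactly $\mu(I)$.

**Covering the bars.** Let $U$ be the union of the sets $R$ of the kept candidates that belong to $(I,W)$ for some $W$. For a fixed $W$, these sets are components of one erosion. For different $W$, they are mutually incomparable. Thus $U\subseteq I$ is convex, and these sets are its components.

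Let $z\in E_{5e}(I)$, and let $W$ be its component in $E_e(I)$. Then $z\pm e\in W\subseteq Q_{j_0}$, so $z$ lies in a component $R$ of $E_e(Q_{j_0})$. This $R$ is a $2e$-piece of $I$, so it contains $z\pm3e$. Hence $(j_0,R)$ is a candidate belonging to $(I,W)$, and it is kept. Therefore $E_{5e}(I)\subseteq U$.

This proves the description of $\tilde N$. Lemma 4 gives $d_I(N,\tilde N)\le20c$, and hence the bound for $M$.

Finally, each component of $U$ is a $2e$-piece of $I$ that meets $E_{2e}(I)$. If this erosion is connected or empty, then $U$ has at most one component. Matching $I_i$ with $U_i$ gives the bottleneck bound. ∎

## 6. Conclusion

We have shown that the bars hidden in a noisy multi-parameter persistence module can be listed and certified in polynomial time. The loss of precision is doubly logarithmic in the listed multiplicity, and does not depend on the number of parameters or on the other summands of the module. Three questions are not settled here.

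1. Can the factor $O(\log\log r)$ be made constant in polynomial time? We obtain a constant in quasi-polynomial time. The analogous trade-off for nearest neighbor search is optimal for decision trees [4], which suggests that a different method may be needed.
2. Can the separation assumption in Theorem 16 be removed, with a factor subpolynomial in $r$? Theorem 12 and Proposition 13 locate the bars without it, but do not determine their exact multiplicities.
3. Can summands of pointwise dimension at most $s$ be decoded with a loss polynomial in $s$ and $\log\log r$?

## References

[1] M. Ali, T. Needham, A. Stefanou, L. Zhou. On the Hausdorff stability of barcodes over posets. arXiv:2601.16947.

[2] Á. J. Alonso, M. Kerber. Decomposition of zero-dimensional persistence modules via rooted subsets. SoCG 2023.

[3] Á. J. Alonso, M. Kerber, P. Skraba. Probabilistic analysis of multiparameter persistence decompositions into intervals. SoCG 2024.

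[4] A. Andoni, D. Croitoru, M. Pătraşcu. Hardness of nearest neighbor under L-infinity. FOCS 2008.

[5] H. Asashiba, M. Buchet, E. G. Escolar, K. Nakashima, M. Yoshiwaki. On interval decomposability of 2D persistence modules. *Computational Geometry*, 2022.

[6] U. Bauer, L. Scoccola. Multi-parameter persistence modules are generically indecomposable. arXiv:2211.15306.

[7] H. B. Bjerkevik. Stabilizing decomposition of multiparameter persistence modules. arXiv:2305.15550.

[8] H. B. Bjerkevik, M. B. Botnan, M. Kerber. Computing the interleaving distance is NP-hard. *Foundations of Computational Mathematics*, 2020.

[9] F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas, S. Oudot. Proximity of persistence modules and their diagrams. SoCG 2009.

[10] T. K. Dey, J. Jendrysiak, M. Kerber. Decomposing multiparameter persistence modules. arXiv:2504.08119.

[11] T. K. Dey, W. Kim, F. Mémoli. Computing generalized rank invariant for 2-parameter persistence modules via zigzag persistence and its applications. arXiv:2111.15058.

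[12] T. K. Dey, C. Xin. Rectangular approximation and stability of 2-parameter persistence modules. arXiv:2108.07429.

[13] P. Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. *Journal of Computer and System Sciences*, 2001.

[14] W. Kim, F. Mémoli. Generalized persistence diagrams for persistence modules over posets. *Journal of Applied and Computational Topology*, 2021.

[15] M. Lesnick. The theory of the interleaving distance on multidimensional persistence modules. *Foundations of Computational Mathematics*, 2015.

[16] D. Loiseaux, M. Carrière, A. J. Blumberg. Multi-parameter Module Approximation: an efficient and interpretable invariant for multi-parameter persistence modules with guarantees. arXiv:2206.02026.

[17] R. N. Nehme. Pruning distance of upset-decomposable persistence modules. arXiv:2602.15243.
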